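\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\D{\mathbb{D}}
\def\O{\mathcal{O}}
\def\CPb{\overline{\mathbb{CP}}{}^2}

\begin{document}

\title{Diffeomorphism types of small Horikawa surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monreal, Negrete and Urz\'ua classified the stable surfaces with T-singularities on the Noether line. Apart from the Lee--Park examples they found only \emph{small surfaces}, which are not smoothable for $p_g\geq 10$, and they asked whether the rational blowdowns of these surfaces are diffeomorphic. We determine these $4$-manifolds when $p_g\neq 4$ and the elliptic fibers involved are semistable. One family has fundamental group $\Z/2$. Every other family gives the Horikawa surface itself. More generally, for $p_g\geq5$ and $K^2\leq 2p_g-3$, the simply connected rational blowdowns of such surfaces are determined by $p_g$ and $K^2$, and they are complex surfaces whenever Noether's inequality allows it. The quintic surface also arises in this way.
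\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A \textit{Horikawa surface} is a minimal complex surface of general type on the Noether line $K^2=2p_g-4$. Horikawa \cite{H76} listed their deformation types, and found two homeomorphic ones whenever $16$ divides $K^2$. These have recently been shown to be diffeomorphic \cite{AK26}, and even symplectomorphic \cite{AAK26}. Thus a single smooth $4$-manifold $H(p)$ underlies all nonspin Horikawa surfaces with $p_g=p$. It is a double cover of $\F_0$ for even $p$ and of $\F_1$ for odd $p$, and this is the only description of it that we use.

Stable surfaces supply many other $4$-manifolds with the same Chern numbers. Let $W$ be a surface with only \textit{T-singularities}, that is, Du Val points and quotients $\frac1{dn^2}(1,dna-1)$ with $\gcd(n,a)=1$. Its \textit{rational blowdown} $Y(W)$ is obtained by replacing a neighborhood of each singular point by the Milnor fiber of its $\Q$-Gorenstein smoothing \cite{FS97,BC94}. If $W$ has a global $\Q$-Gorenstein smoothing, then $Y(W)$ is its general fiber. This happens for the Lee--Park examples, which give $H(p)$ \cite{FS97,LP11}. In general $Y(W)$ is only a symplectic manifold.

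Monreal, Negrete and Urz\'ua \cite{MNU} proved that if $W$ has non-Du Val T-singularities, $K_W$ is big and nef, and $K_W^2\leq 2p_g-4$, then $W$ is a Lee--Park example or is small in the following sense.

\begin{definition}
Let $W$ have only T-singularities and $K_W$ big and nef. It is \textit{small} if its minimal resolution is a blow-up of a minimal elliptic surface $S\to\P^1$ of Kodaira dimension $1$, and the exceptional curves of the non-Du Val points map onto one section and some components of fibers. We call $W$ \textit{semistable} if the fibers containing these components are of type $I_k$.
\end{definition}

By \cite[Theorem 3.12]{MNU}, a small surface is assembled from one building block S0F, S1F.$i$ or S2F.$i$, and some copies of a block FIB. On the Noether line this gives eight families for each $p_g\geq5$, and all eight have semistable members. None of them has a $\Q$-Gorenstein smoothing when $p_g\geq 10$ \cite[Theorem 5.12]{MNU}; see \cite{AEHK25} for all normal degenerations. Question~1 of \cite{MNU} asks whether their rational blowdowns are diffeomorphic to each other. It turns out that one family is different, and that the rest are complex surfaces after all.

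\begin{theorem}[Theorems \ref{complex}, \ref{class}]\label{main1}
Let $W$ be a semistable small surface with $K_W^2=2p_g-4$ and $p_g\neq4$. If $W$ is built from {\rm S2F.7}, then $\pi_1(Y(W))=\Z/2$. Otherwise $Y(W)$ is diffeomorphic to the Horikawa surface $H(p_g)$.
\end{theorem}

For seven of the eight families, therefore, the failure of smoothability leaves no trace in the diffeomorphism type. The only small family previously known to give a Horikawa surface was S1F.4 with $p_g=3$, which has smoothable members \cite{ESU24}. The theorem also shows that the two sides S2F.7 and S2F.8 of the wormhole in \cite[Remark 3.10]{MNU} are not homeomorphic. The same method works on both sides of the Noether line.

\begin{theorem}[Theorems \ref{complex}, \ref{class}]\label{main2}
Let $W$ be a semistable small surface with $K_W^2\leq 2p_g-3$, not built from {\rm S2F.7}. Assume that $p_g\geq5$, or that $(p_g,K_W^2)=(4,5)$. Then:
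\begin{itemize}
\item[(1)] The diffeomorphism type of $Y(W)$ depends only on $p_g$ and $K_W^2$.
\item[(2)] $Y(W)$ admits a complex structure if and only if $K_W^2\geq 2p_g-4$.
\item[(3)] If $(p_g,K_W^2)=(4,5)$, then $Y(W)$ is diffeomorphic to a smooth quintic in $\P^3$.
\end{itemize}
\end{theorem}

The closest earlier work is that of Fintushel, Park and Stern \cite{FPS02}. They gave two constructions of symplectic manifolds with one basic class in this region, and asked whether the two agree. The first blows down $k$ spheres of square $-4$ in a sum of two rational surfaces along a curve of genus $g$. It is our $Z(g,0,k)$ in Section~\ref{s2}. The second starts from an elliptic surface $E(n)$, blows up the singular points of $k$ rational fibers, and joins these fibers to the section. The resulting sphere is the head of a chain $[n+2k,2,\ldots,2]$, which is rationally blown down. Let $Y_{n,k}$ be the result when the $k$ fibers are nodal and the $(-2)$-curves lie in a fiber $I_{n+2k-3}$. (In \cite{FPS02} the fibers are cuspidal and the $(-2)$-curves come from a Brieskorn resolution.)

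\begin{corollary}\label{main3}
For $n\geq4$ and $1\leq k\leq n-2$ we have $Y_{n,k}\cong Z(n-1,0,k)$. In particular $H(p)$ is the rational blowdown of $E(p+1)\#(p-2)\CPb$ along one chain $[3p-3,2,\ldots,2]$, and the quintic surface is the rational blowdown of $E(5)\#3\CPb$ along one chain $[11,2,\ldots,2]$.
\end{corollary}

The proof has two parts. In Section \ref{s2} we study sums $Z(g,h,k)$ of a rational surface, along a trigonal curve of genus $g$, with a ruled surface over a curve of genus $h$, in which $k$ spheres of square $-4$ have been blown down. They do not depend on the gluing, by a theorem of Cr\'etois and Lang \cite{CL18}. This freedom allows a local deformation which trades one of the $k$ spheres for one unit of $h$. After enough trades the sum is a complex smoothing. In Sections \ref{s3} and \ref{s4} we cut $Y(W)$ along a hyperelliptic curve and move the singularities to a rational surface, where they can be smoothed. The hyperelliptic curve then becomes trigonal. For the single chain $[n,2,\ldots,2]$ this last phenomenon is \cite[Proposition 3.1]{FPS02}.

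\begin{remark}
We do not treat the variants of the blocks with additive fibers. For $(p_g,K^2)=(4,4)$ the proofs cover the blocks S0F, S1F.2, S1F.4, S2F.7 and S2F.8, but not the other four. We do not claim that our diffeomorphisms are symplectic.
\end{remark}

\tableofcontents

\section{Sums along a trigonal curve}\label{s2}

All diffeomorphisms preserve the orientation, and complex structures are compatible with it. The manifold $Y(V)$ is constant in $\Q$-Gorenstein families of surfaces $V$ with T-singularities \cite[Theorem 1.5]{M01}. The same holds relative to curves or boundaries which deform locally trivially in the smooth locus. At a Du Val point, $Y(V)$ is the minimal resolution.

\subsection{Caps and sums}

A \textit{pair} $(R,\Sigma)$ is a smooth projective surface with a smooth connected curve. Its \textit{exterior} is the complement of an open tubular neighborhood of $\Sigma$. Take two pairs whose curves have the same genus and opposite squares. A \textit{sum} of them is obtained by gluing the exteriors along any isomorphism of the boundary circle bundles which preserves the orientation of the base and reverses that of the fibers \cite{G95}. Curves transverse to $\Sigma$ whose boundary circles match give closed surfaces in the sum, which we write as unions. When we deform a pair we carry the gluing along, so the sum does not change. A blow-up \textit{on} $\Sigma$ is one centered on its proper transform.

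\begin{lemma}\label{ruling}
Let $(R,\Sigma)$ be a pair with $\Sigma$ of genus $g$. Let $R\to\P^1$ be a ruling with fiber $f$ and $d=\Sigma\cdot f\in\{2,3\}$. Then $R$ is obtained from a Hirzebruch surface containing $\Sigma$ by blow-ups on $\Sigma$ followed by $\nu$ blow-ups off $\Sigma$, where
$$(K_R+\Sigma)^2=(d-2)(g-2)-\nu .$$
\end{lemma}

\begin{proof}
A reducible fiber contains two $(-1)$-curves, or one of multiplicity at least $2$. Hence it contains one which meets $\Sigma$ at most once, and its contraction leaves $\Sigma$ smooth. A blow-up on $\Sigma$ pulls back $K+\Sigma$, and a blow-up off $\Sigma$ adds the exceptional divisor to it. On a Hirzebruch surface, $K+\Sigma$ is $(g-1)f$ for $d=2$, and has square $g-2$ for $d=3$.
\end{proof}

\begin{definition}
A \textit{cap} is a pair $(C,\Sigma)$ obtained from a $\P^1$-bundle over a curve of genus $h$, with a smooth bisection $\Sigma$, by blow-ups on $\Sigma$. We write $\iota$ for the covering involution of $\Sigma$. It has $b=2g+2-4h$ fixed points.
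\end{definition}

Equivalently, $K_C+\Sigma$ has degree zero on all vertical curves.

Blow-ups on $\Sigma$ can be moved from one summand to the other \cite{G95,MS96}. We use the following form of this. Suppose that the cap has been blown up $l$ times at a point $x\neq\iota x$. Over a small disc, its exterior together with the two adjacent collars in $R$ is a piece of the minimal resolution of $uv=t^l$. The central fiber is a chain of $l+1$ curves, whose ends are the two axes. Given a curve $\Theta$ of this chain, replace the part belonging to the cap by a thin torus-invariant bundle of annuli crossing $\Theta$. The same manifold is then a sum in which the cap has lost these $l$ blow-ups, and $R$ has gained $l$ blow-ups on $\Sigma$, distributed between $x$ and $\iota x$. If $\Theta$ is compact, it becomes the union of two $(-1)$-curves of $R$ and a fiber of the cap. We call this \textit{cutting along} $\Theta$. It can be reversed.

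\begin{lemma}\label{degen}
Let $X_\tau$ be a family of surfaces such that $X_0$ has smooth normalization $R$ and a smooth double curve. Suppose that along this curve the total space is locally
$$z^2=\phi\, y^2+2\tau h_1y+\tau^2h_2 ,$$
where $\phi$ is a unit or a local coordinate $w$ of the double curve, and $h_1^2-\phi h_2$ is not identically zero on that curve. Then, for small $\tau\neq0$, the surface $X_\tau$ has only Du Val points, and $Y(X_\tau)$ is a sum of $R$ and a cap along the preimage of the double curve.
\end{lemma}

\begin{proof}
Blow up $z=y=\tau=0$. The new central fiber is the union of $R$ and the conic bundle $z_1^2=\phi y_1^2+2h_1y_1\tau_1+h_2\tau_1^2$. They cross normally along the bisection $\tau_1=0$, where the total space is smooth. The conic bundle has only points of types $A$ and $D$, and its minimal resolution is a cap.
\end{proof}

The lemma also applies to pieces of surfaces lying over a disc. We will sometimes replace such a piece of a sum by another one with the same boundary. The new summands are again algebraic. Indeed, an isomorphism over a circle between bundles of three-pointed spheres, or between bundles of annuli, is isotopic to a holomorphic one defined near that circle. So the ruled surfaces can be patched holomorphically.

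\subsection{The manifolds $Z(g,h,k)$}

A \textit{trigonal pair} is obtained from a Hirzebruch surface with a smooth connected trisection $\Sigma$ by blow-ups on $\Sigma$. A \textit{line} in it is the proper transform of a fiber transverse to $\Sigma$ in which two of the three points of $\Sigma$ have been blown up. It is a $(-2)$-curve meeting $\Sigma$ once.

\begin{definition}
Take a sum of a trigonal pair of genus $g\geq3$, with $2k$ chosen lines, and a cap over a curve of genus $h$ with $b>0$. Assume that $k$ smooth fibers of the cap join the lines in pairs. This gives $k$ disjoint spheres of square $-4$, and $Z(g,h,k)$ is their rational blowdown.
\end{definition}

The blow-ups of either summand which are not needed to make the lines are called \textit{free}. Before any blow-ups, the two curves have squares $3g+6$ and $2b$. So the number of free blow-ups is $j=3g+6+2b-4k$. We always assume $j\geq6$.

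\begin{proposition}\label{unique}
The diffeomorphism type of $Z(g,h,k)$ depends only on $g$, $h$ and $k$.
\end{proposition}

\begin{proof}
We may assume that the trigonal pair $R$ has exactly one free blow-up. Such pairs, with their lines, form a connected family. This is because a triple cover of $\P^1$ determines its embedding in a Hirzebruch surface, and the Hurwitz space is connected. The caps, with $k$ chosen fibers, also form a connected family. Indeed, a cap is a blow-up of $\P(\pi_*\mathcal L)$ for a double cover $\pi$ and a line bundle $\mathcal L$ on $\Sigma$. Double covers with $b>0$ form a connected family. Only the parity of $\deg\mathcal L$ matters, and we can change it by contracting the other component of a reducible fiber.

It remains to consider an orientation-preserving automorphism of the boundary circle bundle of $R$ which preserves the orientation of $\Sigma$ and permutes the circles bounding the lines. We show that it extends to a diffeomorphism of the exterior which permutes the lines.

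We may take $\Sigma$ in an ample system on $\F_0$ or $\F_1$. By \cite[Theorem 1]{CL18}, an ample system on a smooth toric surface has the whole mapping class group as monodromy, provided that its general member is not hyperelliptic and its adjoint class is primitive. Both conditions hold, as $g\geq3$ and $(K+\Sigma)\cdot f=1$. The lines are determined by their points on $\Sigma$, and these vary in a Zariski open subset of the configuration space. So moving the lines realizes all surface braids. Hence the monodromy of the family of pairs $R$ realizes every mapping class of $\Sigma$ with $2k$ marked points. The automorphisms covering the identity are classified up to isotopy by $H^1(\Sigma,\Z)$. Moving the free blow-up around a loop realizes the Poincar\'e dual of that loop, up to sign.
\end{proof}

\begin{proposition}\label{trade}
If $k\geq1$ and $b\geq4$, then $Z(g,h,k)\cong Z(g+1,h+1,k-1)$.
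\end{proposition}

\begin{proof}
Fix a small $\kappa\neq0$. Over the disc $|w|\leq1$, consider the surfaces $X(\delta,\epsilon,\tau)$ given in $\P(1,1,2,3)$, with coordinates $x_0,x_1,y,z$, by
\begin{align*}
x_0^2+\delta x_1^2&=(w-\delta)y,\\
z^2&=wx_1^2(x_1^2-y)^2+2\epsilon x_0x_1y(x_1^2-y)+\big(\epsilon^2+\tau^2(w-\kappa)\big)y^3 .
\end{align*}
The parameters are small, and $\delta\epsilon=0$. We describe two limits as $\tau\to0$.

(a) Let $\delta=\kappa$ and $\epsilon=0$. The normalization for $\tau=0$ is the conic bundle $x_0^2+\delta x_1^2=(t^2-\delta)y$, where $t^2=w$. The curve $\Sigma$ consists of the disc $x_1=0$ and the annulus $y=x_1^2$. The involution $t\mapsto -t$ has one fixed point on the disc and two on the annulus. The conic bundle has two nodes, at $x_0=x_1=0$, and resolving them gives two lines $A,A'$ meeting the disc at conjugate points. For $\tau\neq0$, the point $x_0=x_1=z=0$ is the quotient of an ordinary double point by $\pm1$, so it is $\frac14(1,1)$. Blow up this point for all $\tau$ and apply Lemma \ref{degen}. The exceptional $(-4)$-curve becomes the union of $A$, a fiber of the cap, and $A'$. The cap has five blow-ups, three over $w=0$ and two over $w=\kappa$.

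(b) Let $\delta=0$ and $\epsilon\neq0$. The normalization for $\tau=0$ is $\P^1_\xi\times\D_t$, by
$$x_1=1,\qquad x_0=t\xi,\qquad y=\xi^2,\qquad w=t^2,\qquad z=\psi:=t(1-\xi^2)+\epsilon\xi^3 .$$
The curve $\Sigma=\{\psi=0\}$ is a sphere with three holes. The involution $(\xi,t)\mapsto(-\xi,-t)$ has one fixed point on it. Near that point the total space is $(\psi\xi)^2=yz^2-\tau^2(w-\kappa)y^4$, and elsewhere along the double curve it is $z^2=\psi^2+\tau^2(w-\kappa)y^3$. So Lemma \ref{degen} applies.

The surface $X(0,0,\tau)$ with $\tau\neq0$ has only one singular point, of type $D_5$, at $x_0=y=w=0$. In each of the planes $\epsilon=0$ and $\delta=0$, the surfaces with only T-singularities are the complement of a proper analytic subset. So we can join (a) to (b) through such surfaces by way of $X(0,0,\tau)$, and the family is $\Q$-Gorenstein. Along this path, each fiber over $|w|=1$ is a smooth curve of genus $2$ made of two pairs of pants and three thin necks. Therefore the rational blowdowns in (a) and (b) are diffeomorphic by a map which respects this decomposition of the boundary bundle.

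The piece (a) occurs in $Z(g,h,k)$. Its first half is the part of a trigonal pair over a disc with two lines and two simple branch points of equal monodromy. Its second half is the part of a cap over two discs, containing one and two branch points. Since $b\geq4$, the annulus is nonseparating in both copies of $\Sigma$. So the local gluing extends to a global one, which we may use by Proposition \ref{unique}.

Now replace (a) by (b). One of the $k$ spheres disappears. The Euler characteristic of $\Sigma$ drops by $2$, and so does $b$. Thus $g$ and $h$ both increase by $1$, and $j$ increases by $3$.
\end{proof}

\subsection{Complex structures}

\begin{theorem}\label{complex}
Let $p\geq3$. Then $Z(p,0,p-2)\cong H(p)$, and $Z(p,0,p-1)$ is diffeomorphic to a minimal complex surface with $p_g=p$ and $K^2=2p-3$.
\end{theorem}

\begin{proof}
Put $h=p-2$. Applying Proposition \ref{trade} $h$ times turns the two manifolds into $Z(2h+2,h,0)$ and $Z(2h+2,h,1)$. Let $e\in\{0,1\}$ have the parity of $h$. Let $\sigma$ be a section of $\F_e$ with $\sigma^2=-e$, and take a general curve
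$$\Sigma_0=\{\psi=0\}\in\big|3\sigma+\tfrac12(h+2+3e)f\big| .$$
It has genus $h$. Let $q=0$ be two general fibers, and consider the double covers
\begin{equation}\label{cover}
z^2=q\psi^2+\tau^2G .
\end{equation}
For general $G$ and $\tau\neq0$ this is $H(p)$. For $\tau=0$ the normalization is the base change $\F_{2e}$. The preimage of $\Sigma_0$ is a double cover of it with six branch points, so it is a trisection of genus $2h+2$. By Lemma \ref{degen}, $H(p)\cong Z(2h+2,h,0)$.

For the second manifold, blow up two points $p_1,p_2$ of $\Sigma_0$ in a general fiber $f_0$, and contract the resulting line. We obtain a surface $T$ with a node on $\Sigma_0$. Consider \eqref{cover} over $T$, with $z$ a section of the reflexive sheaf $\O_T(\Sigma_0+f)$. Let $\sigma_i\in|\sigma+ef|$ be general through $p_i$. Its transform misses the node. The system $|2\Sigma_0+2f|$ on $T$ contains $3\sigma_1+3\sigma_2$ plus $h+5-3e$ fibers, and we take $G$ with such a divisor.

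If exactly one of these fibers is $f_0$, then over the node we have the situation (a) of the previous proof. So the cover has one point $\frac14(1,1)$ and otherwise Du Val points, and its rational blowdown is $Z(2h+2,h,1)$. Moving that fiber away from $f_0$ is a $\Q$-Gorenstein smoothing of the point $\frac14(1,1)$. The canonical class is the pull-back of the nef class $K_T+\Sigma_0+f$, of square $h+\frac12$. So the minimal resolution of the new cover is minimal, with $K^2=2h+1$ and $p_g=h+2$.
\end{proof}

\section{Small surfaces as sums}\label{s3}

Let $W$ be a semistable small surface with $K_W^2\leq2p_g-3$. Put $g=p_g\geq3$ and $n=g+1$, and let $\Gamma\subset S$ be the section. If the exceptional locus covers $N$ complete fibers, then $K_W^2=g-2+N$ by \cite[Theorem 3.2]{MNU}. Thus $N\leq n-2$.

\subsection{The building blocks}

We recall what we need from \cite[\S3.1]{MNU}. We write $2^j$ for $j$ consecutive entries $2$. Let $\Theta_0$ be the component of a fiber $I_k$ which meets $\Gamma$. Blow up a node on $\Theta_0$, $m-1$ times along one branch of $\Theta_0$. This gives the T-chain
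$$T(m,k)=[m+1,2^{k-2},3,2^{m-2}],\qquad T(m,1)=[m+2,2^{m-2}],$$
and a $(-1)$-curve of multiplicity $m$ joining its ends. We call this a fiber of \textit{type} $(m,k)$.

A block FIB is a fiber of type $(2,1)$, blown up twice more along $\Gamma$. It gives a chain $[5,2]$ joined to $\Gamma$ by a $(-1)$-curve. Let $r$ be $n$ plus twice the number of FIBs. The main block is one of the following. Its T-chains are obtained from $\Gamma$ and the chains in the listed fibers by blowing up nodes.

\begin{center}\small
\begin{tabular}{lll}
Block & Fibers & T-chains\\ \hline
S0F & $(1,r-3)$ & $[r,2^{r-4}]$\\
S1F.2 & $(r,r-2)$ & $[r,r+1,2^{r-4},3,2^{r-2}]$\\
S1F.4 & $(1,2),\ (2,r-2)$ & $[2,r,3,2^{r-4},3]$\\
S2F.4 & $(2,r+1),\ (3,1)$ & $[3,2^{r-1},3,r+3,2]-(1)-[3,2,6,2]$\\
S2F.5 & $(2,r),\ (3,2)$ & $[3,2^{r-2},3,r+2,2]-(1)-[3,5,3,2]$\\
S2F.6 & $(2,2),\ (3,r)$ & $[3,5,2]-(1)-[3,r+2,2^{r-3},3,2]-(1)-[3,r+3,2^{r-2},3,2]$\\
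S2F.7 & $(2,1),\ (4,r-1)$ & $[4,r,5,2^{r-3},3,2,2]$\\
S2F.8 & $(2,1),\ (4,r)$ & $[4,r+1,2^{r-4},3,2,2]-(1)-[4,r+3,2^{r-2},3,2,2]$
\end{tabular}
\end{center}

Here type $(1,k)$ means an incomplete fiber $I_k$, which contributes $k-1$ consecutive $(-2)$-curves starting with $\Theta_0$. The other blocks of \cite{MNU} have $r\leq5$, and they do not occur in Theorems \ref{main1} and \ref{main2}. Any of the fibers may also be an $I_{k+d}$ with $d>0$. If $m\geq2$, the additional components then form an \textit{extra chain} $T(m,d)$. It is joined by two $(-1)$-curves of multiplicity $m$ to the end of $T(m,k)$ and to $\Theta_0$.

\begin{lemma}\label{connected}
The manifold $Y(W)$ depends only on $n$, $N$ and the main block. In particular it does not depend on $S$ or on the numbers $d$.
\end{lemma}

\begin{proof}
Let $(m_i,k_i)$ be the types of all the fibers used. From the table, $\sum k_i\leq n+3N-3\leq4n-9$. Write $S$ as
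$$y^2=P(x,t)=x^3+a_2x^2+a_4x+a_6,\qquad \deg a_j\leq jn .$$
Consider the space of such equations together with distinct points $t_i$, polynomials $\phi_i$ of degree less than $k_i$, and numbers $\lambda_i\neq0$, such that
$$P(\phi_i,t)\equiv P_x(\phi_i,t)\equiv0 \pmod{(t-t_i)^{k_i}},\qquad P_{xx}(\phi_i(t_i),t_i)=\lambda_i^2 .$$
The last equation determines $\phi_i(t_i)$. The others prescribe jets of $a_4$ and of $a_6$, of total length at most $4n$. So this space is irreducible, and its open subset of surfaces with only Du Val points is connected. Our $S$ gives a point of this subset, with $\phi_i$ the truncation of the critical point of $P$.

Take $t_i=0$ and drop the index. Near the node the family is $uv=t^kp(t)$, where $\lambda$ orders the branches. Blowing up the branch $u=t=0$ successively $k-1$ times produces $k-1$ curves and leaves a point $uv=tp(t)$ on $\Theta_0=\{u=t=0\}$. Blow it up with weights $m-1,1,m$ on $u,v,t$. The $v$-chart is smooth, and the $u$-chart has an $A_{m-2}$ point, for every $p$. Resolving the latter gives the chain of a fiber of type $(m,k)$, locally trivially in the family. The $t$-chart is
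$$\{u'v'=p(z^m)\}\subset\tfrac1m(1,-1,1).$$
If $p$ vanishes to order $d>0$, its origin is the singularity of the extra chain, or an $A_{d-1}$ point when $m=1$. Varying $p$ deforms it in a $\Q$-Gorenstein way. The remaining blow-ups and contractions are locally trivial in the family.
\end{proof}

\subsection{Cutting a small surface}\label{cutting}

By Lemma \ref{connected} we may take for $S$ the surface
\begin{equation}\label{special}
y^2=x^3+a_2x^2+\tau^2a_6 ,
\end{equation}
with $a_2$ general and $\tau$ small. We let $a_6$ vanish to order $k_i+1$ at the complete fibers and to order $k_i$ at the incomplete one, and give it simple zeros elsewhere. There are more than $n$ such further zeros. Each complete fiber now has an extra chain $[m+2,2^{m-2}]$, whose curves we call $Q,\rho_1,\ldots,\rho_{m-2}$.

The normalization of \eqref{special} for $\tau=0$ is $\F_n$, with fiber coordinate $\xi=y/x$ and negative section $\Gamma$. By Lemma \ref{degen}, $S$ is a sum of $\F_n$ and a cap with $h=0$, along the curve $\Sigma=\{\xi^2=a_2\}$ of genus $g$. The further zeros of $a_6$ give free blow-ups of the cap.

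Cut along the component $Q$ of each complete fiber, and along the unused component of the incomplete fiber. All the blow-ups leading to the minimal resolution of $W$ can now be made in the first summand. Call the result $\widetilde V$, and let $F$ be the general fiber of its ruling. A complete fiber becomes
\begin{equation}\label{fiber}
\Sigma-A'-\rho_1-\cdots-\rho_{m-2}-G'-(\text{listed T-chains})-G-A-\Sigma .
\end{equation}
Here $A'^2=-2$ and $A^2=-m$. The $(-1)$-curve $G'$ meets $\Theta_0$, and the $(-1)$-curve $G$ meets the other end of $T(m,k)$. The sphere $Q$ is the union of $A$, a fiber of the cap, and $A'$. We call $A$ and $A'$ its \textit{halves}. The incomplete fiber becomes $(1)-(2)-\cdots-(2)-(1)$, and each of its $(-1)$-curves meets $\Sigma$ once.

The T-chains of the table and of the FIBs lie in $\widetilde V\setminus\Sigma$. Let $V$ be their contraction. Unlike $W$, it can be smoothed.

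\begin{lemma}\label{noobs}
Let $V$ be obtained by contracting T-chains in a smooth ruled rational surface $\widetilde V$ with fiber $F$. Let $D$ be a simple normal crossings divisor containing these chains, with $D\cdot F\leq3$. Then there are no local-to-global obstructions to deforming $V$ together with the image of $D$.
\end{lemma}

\begin{proof}
The obstructions lie in $H^2(T_{\widetilde V}(-\log D))$; compare \cite[\S2]{LP07}. This is dual to $H^0(\Omega^1_{\widetilde V}(\log D)\otimes K_{\widetilde V})$. On a general fiber, the latter bundle is an extension of $\O(D\cdot F-4)$ by $\O(-2)$, so it has no sections.
\end{proof}

Let $R$ be a very general $\Q$-Gorenstein smoothing of $V$ which keeps $\Sigma$, all the halves, and all the curves $\rho_i$. Then \textit{$Y(W)$ is the rational blowdown of the extra chains in a sum of $(R,\Sigma)$ and a cap with $h=0$.} The same blow-ups and contractions produce $V$ and $W$, except for the contraction of the extra chains, whose lengths are $m_i-1$. Summing over the complete fibers, we get
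\begin{equation}\label{adjoint}
(K_R+\Sigma)^2=K_W^2-\sum(m_i-1)=g-2-\sum(m_i-2).
\end{equation}

We find curves on $R$ as follows. A \textit{bridge} is a chain of vertical curves in $V$ which meets the singular locus exactly at its nodes, and whose two branches at each node meet the two ends of the T-chain transversally. At a node it is the curve $z=0$ in the usual model $\{xy=z^{dq}\}/\mu_q$ of the singularity, so the smoothing of the surface smooths it. By Lemma \ref{noobs} a bridge deforms to a smooth rational curve on some smoothing. The discrepancies of the two ends of a T-chain add up to $-1$. Hence a bridge of $(-1)$-curves gives a $(-1)$-curve, and a bridge made of $F$ and one $(-1)$-curve gives a curve of square $0$. Such curves persist on a dense open subset of the smooth deformation space, so they exist on $R$. Their intersections with the curves that we keep are those of the bridge.

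Suppose that two bridges of $(-1)$-curves differ only in their first curves, and that these are disjoint and meet the same exceptional curve. Then the difference of the bridges has square $-2$, so the two $(-1)$-curves of $R$ are disjoint.

\section{Classification of the rational blowdowns}\label{s4}

\begin{theorem}\label{class}
Let $W$ be as in Section \ref{s3}, with main block in the table. For {\rm S2F.4}, {\rm S2F.5} and {\rm S2F.6}, assume that $g\geq5$ or $(g,N)=(4,3)$. If the block is {\rm S2F.7}, then $\pi_1(Y(W))=\Z/2$. Otherwise $Y(W)\cong Z(g,0,N)$.
\end{theorem}

\subsection{The blocks S0F and S1F.4}\label{easy}

All complete fibers have $m=2$. So the extra chains are $N$ spheres of square $-4$, and $(K_R+\Sigma)^2=g-2$.

For S0F, the fiber $F$ and the $(-1)$-curve at the far end of $[r,2^{r-4}]$ form a bridge. Let $f$ be the resulting curve of square $0$. For S1F.4, the curve $G$ forms a bridge with each of the two $(-1)$-curves of the incomplete fiber. These give disjoint $(-1)$-curves $E,E'$, each meeting $A$ and $\Sigma$ once. Let $f=E+A+E'$.

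In both cases $f$ defines a ruling with $\Sigma\cdot f=3$, and all the halves are vertical. By Lemma \ref{ruling}, $R$ is a trigonal pair. The halves are $(-2)$-curves on which $K_R+\Sigma$ has degree $1$, so they are proper transforms of fibers with two points blown up. After moving the centers into general position they are lines. Hence $Y(W)\cong Z(g,0,N)$.

\subsection{The blocks S2F.4, S2F.5, S2F.6 and S2F.8}

We keep the letters $Q,A,A',\rho_i$ for the fiber with $m\in\{3,4\}$. We write $B,B'$ for the halves $A,A'$ in the other fiber of the main block. By \eqref{adjoint}, $(K_R+\Sigma)^2=g-m$.

\begin{lemma}\label{shape}
After a deformation, $R$ is obtained from a trigonal pair as follows. The curve $A'$ is a line in which one of the two points has been blown up $m-1$ times on $\Sigma$, producing the $\rho_i$. The curve $A$ comes from a line. For $m=3$, its intersection with one of its two exceptional curves is blown up, and that exceptional curve becomes $B$. For $m=4$ this is done with both, and they become $B$ and $B'$. All the other halves are lines.
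\end{lemma}

\begin{proof}
The two curves $G$ and the $(-1)$-curves in the table form a bridge. It gives a $(-1)$-curve $E$ which meets $A$ and $B$ once, and no other curve that we keep.

Let $m=4$. In the fiber of type $(2,1)$ we may use $G'$ instead of $G$. This gives a $(-1)$-curve $E'$, disjoint from $E$, which joins $A$ to $B'$. Then $f=B+2E+A+2E'+B'$ defines a ruling with $\Sigma\cdot f=3$, and the halves and the $\rho_i$ are vertical. By Lemma \ref{ruling}, contracting $E$ and $E'$ gives a trigonal pair.

Let $m=3$. We first prove the same statement for the contraction $R_0$ of $E$. Put $L=K_R+\Sigma+\Delta$, where $\Delta$ has coefficient $\frac23$ on $A$ and $A'$, $\frac13$ on $\rho_1$, and $\frac12$ on the other halves. The corresponding divisor on $V$ pulls back to $(g-1)F$ plus an effective combination of $\Gamma$ and vertical curves. It has degree $0$ on the halves. On $\Gamma$ and on the other components of \eqref{fiber} it has the same degree as the pull-back of $K_W$. So it is nef, and therefore $L$ is nef.

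On $R_0$ put $J=K_{R_0}+\Sigma$. Then $J^2=g-2>0$ and $h^0(J)=g$. We have $J\cdot B=J\cdot\rho_1=0$. The other $2N-1$ halves are disjoint $(-2)$-curves $\ell_i$ with $J\cdot\ell_i=1$.

We claim that $J$ is nef. A curve on which $J$ is negative is a $(-1)$-curve disjoint from $\Sigma$. Contracting such curves repeatedly gives $J=J_0+\sum D_j$, where $J_0$ is big and nef and the $D_j$ are the total exceptional divisors. Suppose that there is a first contracted curve $D_1$. A curve meeting $\Sigma$ is not contracted, so it meets each $D_j$ nonnegatively. Hence $D_1\cdot B=0$, and every $\ell_i$ which meets $D_1$ is orthogonal to $J_0$. The curve $\rho_1$ is orthogonal to $J_0$ whether or not it is contracted. Since $D_1$ misses $B$, it is a $(-1)$-curve on $R$. Now $L\cdot D_1\geq0$ forces $D_1\cdot(\rho_1+\sum\ell_i)\geq2$. So $D_1$ and the $(-2)$-curves meeting it form a configuration which is orthogonal to $J_0$ and is not negative definite. This contradicts the Hodge index theorem, and proves the claim.

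Contract $(-1)$-curves orthogonal to $J$ as long as possible. Since $(K+J)\cdot J=-2$, there is then an extremal ray on which $K+J$ is negative, and it is not spanned by a $(-1)$-curve. The surface is not $\P^2$, because $J^2\geq2$ and $J\cdot\ell_i=1$. So it is some $\F_e$ with $J\cdot f=1$, and $R_0$ is a trigonal pair.

A horizontal curve of $\F_e$ of $J$-degree at most $1$ is a section of square $-e$. If some $\ell_i$ is horizontal, then $e=g-4$, and exactly $6-g$ points on it are blown up. Each vertical $\ell_j$ needs one of these points in order to be disjoint from it. For $g\geq5$ this allows at most two curves $\ell_i$ in all, but there are at least three. For $g=4$ it allows at most four if both rulings occur, but there are five. So all $\ell_i$ are vertical for a suitable ruling. A horizontal $\rho_1$ would have $e=g-2\geq2$, so it would meet every $\ell_i$. Thus $\rho_1$ is vertical too.

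In both cases the halves of degree $1$ on the trigonal pair are fibers with two points blown up, and those of degree $0$ are exceptional curves meeting $A$. It remains to locate the $\rho_i$. Write $A'=f-e_1-e_2$ in terms of exceptional classes. Then $\rho_1=e_1-e_3$ after renumbering. For $m=4$, either $\rho_2=e_3-e_4$, as claimed, or $\rho_2=e_2-e_1$. In the second case $A'+\rho_2\equiv f\equiv A+B+B'$ modulo $2$. But the curve $G$ meeting $B$ passes through just one singular point of $V$, of odd order $(4r-5)^2$. An odd multiple of it is Cartier, and gives a class on $R$ which has odd intersection with $A'+\rho_2+A+B+B'$. This is a contradiction. Finally we move the centers into general position.
\end{proof}

We now replace the chain $Q,\rho_1,\ldots,\rho_{m-2}$ by a sphere of square $-4$ made of two lines, in such a way that $B$ and $B'$ also become lines. This will prove $Y(W)\cong Z(g,0,N)$.

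\smallskip
\noindent\textit{Step 1: a fibration by spheres with four points.}
Let $x=A\cap\Sigma$ and $x'=A'\cap\Sigma=\iota x$. Choose an $\iota$-invariant arc from $x'$ to $x$. Move the fiber of $A'$ so that $x'$ runs along this arc until it is close to $x$. Take a disc in the base of $R$ with coordinate $t$, with the fibers of $A$ and $A'$ at $\pm t_0$. We choose it to contain just one more special point, a branch point exchanging the two sheets which do not contain $x$ and $x'$. This is possible because the monodromy of the triple cover is $S_3$. Let $\Sigma'$ be the union of these two sheets.

After an isotopy of the gluing, $\iota$ preserves the third sheet and acts on it by $t\mapsto-t$. Move three free blow-ups of the cap onto this sheet, one to $t=0$ and two near $t_0$. Let $M$ be the part of $R$ over the disc, summed with the cap along the third sheet only. It is enough to modify $(M,\Sigma')$ relative to its boundary, since the rest of the cap is attached along $\Sigma'$ and along that boundary.

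The function $w=t^2$ makes $M$ a fibration by spheres, each meeting $\Sigma'$ in four points. A general fiber is the connected sum of the fibers of $R$ over $\pm t$, and its neck $\gamma$ separates the four points into two pairs. The two free blow-ups near $t_0$ are Lefschetz fibers with vanishing cycle $\gamma$. The branch point gives a half twist of two points on the same side of $\gamma$.

Near $w=0$, Lemma \ref{degen} identifies $M$ with the conic bundle $z^2=wy^2-\tau^2$, where $\Sigma'$ is given by $y=1$ and $y=2$. Take $\tau$ and $w$ real and positive. For $w>\tau^2$ the four points are real and $\gamma$ separates those with $z>0$ from those with $z<0$. As $w$ decreases to $\tau^2$, the two points with $y=1$ collide along an arc which crosses $\gamma$ once. This gives a second half twist. These two half twists generate $\mathrm{PSL}_2(\Z)$ in its action on slopes. Hence the monodromy is transitive on the essential simple closed curves of the four-pointed sphere.

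\smallskip
\noindent\textit{Step 2: the special fiber.}
By Lemma \ref{shape}, near $w=t_0^2$ the fibration is a product with four constant sections, blown up in one fiber whose proper transform is $Q$. Put $\mu=m-2$. There are $4+\mu$ blow-ups on the sections and $\mu$ off them. So $M$ is the fiber sum of a fibration $M_0$ with $\P^1\times\P^1$ blown up in this way.

In the second summand, contract $Q,\rho_1,\ldots,\rho_\mu$ and smooth by Lemma \ref{noobs}, keeping the $\mu$ curves among $B,B'$ which lie in this fiber. We get a ruled surface $\Lambda$ of Picard number $5+\mu$. The four sections extend to disjoint $C^\infty$ sections of $\Lambda$, holomorphic over a disc containing all reducible fibers. The sum of their squares is $-4-\mu$.

Let $d$ be the degree of their cross-ratio. The resolved family of stable four-pointed curves has $3d$ nodes, and each section has square $-d$ in it. The surface $\Lambda$ is obtained from this family by, say, $\kappa$ blow-ups on the sections and $\nu$ off them. Thus
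$$3d+\kappa+\nu=3+\mu,\qquad 4d+\kappa=4+\mu .$$
As $\mu\leq2$, we get $d=1$, $\nu=0$ and $\kappa=\mu$. So $\Lambda$ is the total space of the pencil of conics through four points, blown up at $\mu$ points of the four base sections. Each kept curve is a $(-2)$-curve meeting the sections once. It is therefore a component of a reducible conic, with one of its two marked points blown up. When $\mu=2$ the two conics are different, since $B\cap B'=\emptyset$.

The same computation with $\mu=0$ shows that the pencil itself is the rational blowdown of a fiber of $\P^1\times\P^1$ blown up at its four marked points. This is the lantern substitution of \cite{EG10}.

\smallskip
\noindent\textit{Step 3: moving the blow-ups out.}
Sliding the summand $\Lambda$ around a loop in the base changes the gluing of the fiber sum by the monodromy of $M_0$. It does not change the result relative to the boundary. By Step 1, we may therefore assume that the conic containing $B$ has vanishing cycle $\gamma$. It is then joined to one of the two Lefschetz fibers of Step 1 by an arc along which the vanishing cycles agree. The half twist along this arc lifts to a diffeomorphism which preserves $\Sigma'$ and exchanges the two nodal fibers. So we may make the blow-up that produces $B$ on that Lefschetz fiber instead. If $\mu=2$, we repeat this with $B'$ and the other Lefschetz fiber.

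Each component of such a Lefschetz fiber is the union of a fiber of $R$ and a $(-1)$-curve of the cap. Move the corresponding free blow-up to $R$, onto the fiber belonging to $B$. Then $B$ is a line, and likewise $B'$. What remains of $\Lambda$ is the pencil of conics. By Step 2, summing with it is the rational blowdown of a fiber of $M_0$ blown up at its four points. Such a fiber is the union of two lines and a fiber of the cap. This completes the proof for these blocks.

\subsection{The block S1F.2}\label{s1f2}

Here $m=r=g+2N-1$, and $(K_R+\Sigma)^2=-(2N-1)$. We keep the letters $Q,A,A',\rho_i,G$ for the fiber of the main block.

\smallskip
\noindent\textit{Step 1: the surface $R$.}
The bridge $F+G$ gives a ruling $F'$ of $R$ for which $\Sigma$ is a bisection and $A$ is a section. The $\rho_i$ and the other $2N-1$ halves are vertical. By Lemma \ref{ruling},
$$K_R+\Sigma=(g-1)F'+E_1+\cdots+E_{2N-1},$$
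where the $E_i$ are the total transforms of the blow-ups off $\Sigma$. This class has degree $r-1$ on the section $A$, so every $E_i$ is centered on $A$. It has degree $1$ on each vertical half, so each of them passes through exactly one center. A section meets only one component of a fiber. So these halves lie in different fibers, and each $E_i$ is a $(-1)$-curve joining $A$ to one of them.

Contract the $E_i$ which meets $A'$. The sphere $Q$ becomes an immersed sphere $\overline Q$ with one node. Then move the blow-ups $A',\rho_1,\ldots,\rho_{r-2}$ to the cap, and call the new first summand $R_1$. The image $\sigma$ of $A$ satisfies $\sigma\cdot\Sigma=(r-1)x'+x$, with $x=\iota x'$. The sphere $\overline Q$ closes up $\sigma$ according to the first of the following local models. In all of them $\epsilon\neq0$ is small and the surface is minimally resolved.
\begin{itemize}
\item[(i)] In $uv=\epsilon t^{r-1}$, the branch $u=t^{r-1}$ and the $v$-axis.
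\item[(ii)] In $uv=\epsilon t^{r-1}$, the single branch $u=t^{r-2}$.
\item[(iii)] In $uv=\epsilon t$, the two axes.
\end{itemize}
In (i) and (ii) the exceptional curves are the $\rho_i$. We will replace (i) by (ii) and (iii).

The divisor $\sigma\cdot\Sigma$ can be moved freely. Indeed, contract the remaining $E_i$ and vertical halves, and then vertical $(-1)$-curves disjoint from $\sigma$. We reach $\P(\pi_*\O_\Sigma(D))$ with its tautological section, where $\pi\colon\Sigma\to\P^1$ is the double cover and $D$ is the new intersection of $\sigma$ with $\Sigma$. Any effective $D$ containing no fiber of $\pi$ can be used here. So we can slide $x$ along an $\iota$-invariant arc until it is close to $x'$. After an isotopy of the gluing, there are then local coordinates $(\xi,y)$ on $R_1$ with
$$\Sigma=\{y=0\},\qquad \iota(\xi)=-\xi,\qquad \sigma=\{y=2(\xi-\alpha)^{r-1}(\xi+\alpha)\}$$
for a small $\alpha\neq0$. We also place one free blow-up of the cap at a small general point $\xi=\beta$.

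\smallskip
\noindent\textit{Step 2: separating the node from the chain.}
Let $(\alpha,\beta,s_1,s_2)$ vary near the vertex of the irreducible quadric cone
$$c:=2\beta s_1-s_1^2=2\alpha s_2-s_2^2 .$$
With $w=\xi^2=\zeta^2+c$, put
$$U(\xi,\zeta)=(\xi-\alpha)^{r-2}(\xi^2+\xi\zeta-\beta s_1)(\xi^2+\xi\zeta-\alpha s_2).$$
The value $\eta=U(0,\zeta)$ does not depend on $\zeta$. So $U(\pm\xi,\zeta)=\eta+wy(\zeta)\pm\xi z(\zeta)$ for polynomials $y$ and $z$. From $(w-\beta s_1)^2-w(w-c)=s_1^2(\beta^2-w)$, and the same identity for $\alpha$ and $s_2$, we get
$$U(\xi,\zeta)\,U(-\xi,\zeta)=\chi(w):=s_1^2s_2^2(\alpha^2-w)^{r-1}(\beta^2-w).$$
Thus $\zeta\mapsto(w,y,z)$ parametrizes a disc in the surface
\begin{equation}\label{swap}
z^2=wy^2+2\eta y+\frac{\eta^2-\chi(w)}{w},\qquad |w|\leq1,\quad |y|\leq3 .
\end{equation}
For $w\neq0$ this surface is $uv=\chi(w)$, where $u,v=\eta+wy\pm\xi z$. For general parameters its only singularity is an $A_{r-2}$ point over $w=\alpha^2$, which we resolve. We consider two limits, with $\alpha$ and $\beta$ fixed. In both, the surface tends to $z^2=wy^2$, whose normalization has coordinates $(\xi,y)$, and Lemma \ref{degen} applies.

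Let $s_1\to0$ and $s_2\to2\alpha$. The disc tends to $y=2(\xi-\alpha)^{r-1}(\xi+\alpha)$, so it approaches the double curve only over $w=\alpha^2$. Put $t=\xi-\alpha$ there. Up to units, the branch $\zeta\approx\xi$ is $u=t^{r-1}$ and the branch $\zeta\approx-\xi$ is $v=t$. The second is isotopic to the $v$-axis through the curves $t=\lambda v$. This is model (i), and so \eqref{swap} is the piece of our sum described at the end of Step 1.

Let $s_2\to0$ and $s_1\to2\beta$. The disc tends to $y=2(\xi-\alpha)^{r-2}(\xi^2-\beta^2)$. Over $w=\alpha^2$ only the branch $u=t^{r-2}$ approaches the double curve, which is model (ii). Over $w=\beta^2$, with $t=\xi-\beta$, the branches are $u=t$ and $v=t$ up to units. This is isotopic to model (iii).

Near either limit the disc is immersed, has one node, and meets the exceptional chain once, transversally on an end curve. These conditions hold off a proper analytic subset of the cone, so they hold along a path joining the two limits. Along this path the boundary of \eqref{swap} keeps its thin neck over $|w|=1$, and the boundary of the disc stays close to $y=2\xi^r$. We may therefore replace one piece by the other. The new $\sigma$ is again a holomorphic section, because we have only moved the divisor $D$.

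\smallskip
\noindent\textit{Step 3: conclusion.}
We must now blow up the node in (iii). Bring a free blow-up of the cap near it, so that the local equation is $uv=t(t-t_1)$. Let $t_1\to0$, as in the proof of Lemma \ref{connected} with $(m,k)=(2,1)$. This shows that the blow-up of the node is the rational blowdown of a $(-4)$-curve, namely the exceptional curve of $uv=t^2$ with its intersections with the axes blown up. Cut along this curve. The first summand gains two $(-2)$-curves meeting $\Sigma$, each joined to $\sigma$ by a $(-1)$-curve off $\Sigma$. This is exactly the pattern found for each FIB in Step 1.

In (ii), cut along the $v$-axis. Then $\sigma,\rho_1,\ldots,\rho_{r-2}$ is a chain $[r+2,2^{r-2}]$ in the first summand, disjoint from $\Sigma$. The proper transform of the fiber through $x'$ is a $(-1)$-curve which meets $\rho_{r-2}$ and $\Sigma$ once, provided that we have moved any other free blow-ups off this fiber.

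We now have $2N$ halves and $(K+\Sigma)^2=-2N$. Contract the chain and smooth by Lemma \ref{noobs}. Then $(K+\Sigma)^2=-2N+r-1=g-2$. A general fiber and the above $(-1)$-curve form a bridge, and we conclude as for S0F that $Y(W)\cong Z(g,0,N)$.

\subsection{The block S2F.7}

By Lemma \ref{connected} we may assume that there are no extra chains and no Du Val points. We may also assume that $S$ has a cuspidal fiber, by giving $a_2$ and $a_6$ a common simple zero in \eqref{special}. The smooth locus $W^\circ$ fibers over $\P^1$, and the general fiber is a punctured torus. Its fundamental group dies near the cuspidal fiber. The two fibers of the main block are irreducible in $W^\circ$, of multiplicities $2$ and $4$. Every other fiber has a reduced component; for a FIB it is the curve joining $[5,2]$ to $\Gamma$. Hence
$$\pi_1(W^\circ)=\langle\gamma\mid\gamma^2,\gamma^4\rangle=\Z/2 .$$
Filling in the Milnor fiber of a point $\frac1{q^2}(1,qa-1)$ kills exactly the $q$-th powers in the local group $\Z/q^2$. For a FIB this group has odd order. For the main chain, $q=8r-6$ is even. So nothing is killed, and $\pi_1(Y(W))=\Z/2$. This finishes the proof of Theorem \ref{class}. \qed

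\subsection{The results in the introduction}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
For $p_g=3$ on the Noether line we have $N=1$, so no block S2F.$i$ occurs. Thus Theorem \ref{class} applies in all the cases considered. It gives the statement about S2F.7, and otherwise it gives $Y(W)\cong Z(p_g,0,K_W^2-p_g+2)$. Theorem \ref{complex} identifies this manifold when $K_W^2$ is $2p_g-4$ or $2p_g-3$. Minimal surfaces with $p_g=4$ and $K^2=5$ are all deformation equivalent to a quintic \cite{H75}. Finally, $Y(W)$ is smoothly minimal \cite[\S3.3]{MNU}, with $c_1^2>0$ and $b^+>1$. A complex structure on it would be minimal of general type, and so would satisfy Noether's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
By the proof of Lemma \ref{connected} we may start from \eqref{special}, with the $k$ nodal fibers at simple zeros of $a_6$. Cut along the unused component of $I_{n+2k-3}$. Each nodal fiber is the union of a fiber $F_i$ of the first summand and a reducible fiber of the cap. By Lemma \ref{noobs} we can smooth $\Gamma+\sum F_i$ to a section $\sigma$, keeping $\Sigma$ and the $(-2)$-curves. The head of the chain is then $\sigma$, closed up by $k$ copies of model (iii) with their nodes blown up. Step 3 of \S\ref{s1f2} gives $Y_{n,k}\cong Z(n-1,0,k)$. The rest follows from Theorem \ref{complex} and \cite{H75}.
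\end{proof}

\begin{thebibliography}{AEHK25}

\bibitem[AEHK25]{AEHK25} H. Akaike, M. Enokizono, M. Hattori, Y. Koto, \textit{Normal stable degenerations of Noether--Horikawa surfaces}, arXiv:2507.17633.

\bibitem[AAK26]{AAK26} A. Akhmedov, D. Auroux, L. Katzarkov, \textit{Canonical symplectic forms on Horikawa surfaces}, arXiv:2612.00600.

\bibitem[AK26]{AK26} A. Akhmedov, L. Katzarkov, \textit{Diffeomorphisms between Horikawa surfaces on the Noether line}, arXiv:2612.00580.

\bibitem[BC94]{BC94} K. Behnke, J. A. Christophersen, \textit{M-resolutions and deformations of quotient singularities}, Amer. J. Math. 116 (1994), 881--903.

\bibitem[CL18]{CL18} R. Cr\'etois, L. Lang, \textit{The vanishing cycles of curves in toric surfaces I}, Compos. Math. 154 (2018), 1659--1697.

\bibitem[EG10]{EG10} H. Endo, Y. Z. Gurtas, \textit{Lantern relations and rational blowdowns}, Proc. Amer. Math. Soc. 138 (2010), 1131--1142.

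\bibitem[ESU24]{ESU24} J. D. Evans, A. Simonetti, G. Urz\'ua, \textit{Tropical methods for stable octic double planes}, preprint (2024).

\bibitem[FPS02]{FPS02} R. Fintushel, J. Park, R. J. Stern, \textit{Rational surfaces and symplectic $4$-manifolds with one basic class}, Algebr. Geom. Topol. 2 (2002), 391--402.

\bibitem[FS97]{FS97} R. Fintushel, R. J. Stern, \textit{Rational blowdowns of smooth $4$-manifolds}, J. Differential Geom. 46 (1997), 181--235.

\bibitem[G95]{G95} R. E. Gompf, \textit{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995), 527--595.

\bibitem[H75]{H75} E. Horikawa, \textit{On deformations of quintic surfaces}, Invent. Math. 31 (1975), 43--85.

\bibitem[H76]{H76} E. Horikawa, \textit{Algebraic surfaces of general type with small $c_1^2$, I}, Ann. of Math. 104 (1976), 357--387.

\bibitem[LP07]{LP07} Y. Lee, J. Park, \textit{A simply connected surface of general type with $p_g=0$ and $K^2=2$}, Invent. Math. 170 (2007), 483--505.

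\bibitem[LP11]{LP11} Y. Lee, J. Park, \textit{A construction of Horikawa surface via $\Q$-Gorenstein smoothings}, Math. Z. 267 (2011), 15--25.

\bibitem[M01]{M01} M. Manetti, \textit{On the moduli space of diffeomorphic algebraic surfaces}, Invent. Math. 143 (2001), 29--76.

\bibitem[MS96]{MS96} D. McDuff, M. Symington, \textit{Associativity properties of the symplectic sum}, Math. Res. Lett. 3 (1996), 591--608.

\bibitem[MNU]{MNU} V. Monreal, J. Negrete, G. Urz\'ua, \textit{Classification of Horikawa surfaces with T-singularities}, arXiv:2410.02943.

\end{thebibliography}

\end{document}
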